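\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathscr X}
\newcommand{\T}{\mathscr T}
\newcommand{\In}{\mathscr I_n}
\newcommand{\Hc}{\mathcal H}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rss}{\textsc{rss}}
\newcommand{\gic}{\textsc{gic}}
\newcommand{\df}{\textsc{df}}
\newcommand{\iqr}{\textsc{iqr}}
\newcommand{\mI}{\mathrm{I}}
\newcommand{\mII}{\mathrm{II}}
\newcommand{\mIII}{\mathrm{III}}
\newcommand{\mIV}{\mathrm{IV}}

\title{Selecting among time-varying and nonlinear regression models:\\ A short proof of consistency}
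\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Wu (2015) showed that an information criterion consistently decides whether a time series regression is nonlinear, time-varying, both or neither. This paper gives a short and self-contained proof of their theorem. Kernel sums are bounded only at the observed predictors, by treating past and future observations separately, and the errors are handled by conditional second moments. No uniform convergence theory is needed. The proof also covers errors with only two moments, weaker dependence conditions and a wider range of penalties.
\end{abstract}

\noindent\textit{MSC subject classifications.} Primary 62G08; secondary 62G20, 62M10.

\noindent\textit{Key words and phrases.} Information criterion, linear smoother, locally stationary process, predictive dependence measure, selection consistency.

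\section{Introduction}\label{sec:intro}
Suppose that responses $y_i$ and predictors $x_i\in\R^d$ are related by
\[
\text{Model I:}\qquad y_i=m(x_i,i/n)+e_i,\qquad i=1,\dots,n,
\]
where $m$ is a smooth function on $\R^d\times[0,1]$ and the $e_i$ are errors. Removing the dependence on time, the nonlinearity, or both, gives
\begin{align*}
\text{Model II:}&\qquad m(u,t)=\mu(u),\\
\text{Model III:}&\qquad m(u,t)=u^\top\beta_0(t),\\
\text{Model IV:}&\qquad m(u,t)=u^\top\theta_0 .
\end{align*}
For model II with dependent data, see Robinson (1983) and Fan and Yao (2003). Model III is treated by Cai (2007), Zhou and Wu (2010) and Zhang and Wu (2012). For estimation and testing in model I, see Vogt (2012, 2015) and Ding and Zhou (2025).

Zhang and Wu (2015), hereafter ZW, introduced a criterion for choosing among the four models. Their Theorem 3.5 states that it selects the true one with probability tending to one. Their proof, the only one known to us, first establishes uniform convergence rates for the kernel estimators. That step combines discretization, truncation of the errors, the inequality of Freedman (1975) and a Nagaev-type inequality of Liu, Xiao and Wu (2013). The ratio estimators are then linearized, and the residual sums of squares are expanded in four lemmas, two of which are proved in a supplement.

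We shall give a proof whose only tools are Doob's and Markov's inequalities. It rests on two observations. First, the criterion evaluates the estimators only at the observed predictors. In a kernel sum centered at $x_i$, the terms after time $i$ keep their martingale structure, because $x_i$ is already known. For the terms before time $i$, the bounded conditional density of $x_i$ lets us replace $x_i$ by a fixed point. Thus no supremum over space has to be controlled. Second, given the predictors, the kernel fits are exactly linear in the errors. Their denominators need not be expanded, and second moments of the errors suffice.

Several ingredients are classical. The splitting of a kernel sum into a martingale and a sum of conditional densities comes from Wu and Mielniczuk (2002) and Wu, Huang and Huang (2010), and ZW use it too. Inequality (\ref{eq:max}) below is a maximal form of Lemma 6.1 in ZW, obtained by the projection method of Wu (2005, 2007). Expanding the residual sum of squares of a linear smoother for a fixed design is standard; see Li (1986) and Shao (1997). What we add is the argument at the observed predictors in Lemma \ref{lem:design} and the resulting short route to the theorem.

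Section \ref{sec:setting} describes the data and the estimators. Section \ref{sec:main} states the theorem and compares its hypotheses with those of ZW. Section \ref{sec:concl} concludes, and Section \ref{sec:proofs} contains the proofs.

\section{Model setting}\label{sec:setting}
We work in the framework of ZW. Let $\xi_k$, $k\in\mathbb Z$, be i.i.d., put $\Hc_i=(\dots,\xi_{i-1},\xi_i)$, and assume that
\[
x_i=G(i/n;\Hc_i),\qquad e_i=\sigma(x_i,i/n)\eta_i .
\]
Here the $\eta_i$ are i.i.d.\ with mean zero and variance one, and are independent of $(\xi_k)$. Let $f_1(\cdot,t\mid\Hc_k)$ be the conditional density of $G(t;\Hc_{k+1})$ given $\Hc_k$, so that $f(u,t)=Ef_1(u,t\mid\Hc_0)$ is the marginal density. Obtain $\Hc_k'$ from $\Hc_k$ by replacing $\xi_0$ with an independent copy. Writing $\|\cdot\|$ for the $L^2$ norm, set
\[
\psi_k=\sup_{u,t}\|f_1(u,t\mid\Hc_k)-f_1(u,t\mid\Hc_k')\|,\qquad \Psi=\sum_{k\ge0}\psi_k .
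\]
Fix compact sets $\X\subset\R^d$ and $\T\subset(0,1)$. Our conditions on the data are:
\begin{itemize}
\item[(C1)] $f$, $m$ and $\sigma$ are twice continuously differentiable on $\R^d\times[0,1]$;
\item[(C2)] $\Psi<\infty$;
\item[(C3)] $\sup_{u,t}f_1(u,t\mid\Hc_0)\le c_0$ almost surely, for a constant $c_0$;
\item[(C4)] $f$ is bounded away from zero on $\X\times[0,1]$;
\item[(C5)] the eigenvalues of $M(t)=E\{G(t;\Hc_0)G(t;\Hc_0)^\top\}$ lie in a fixed compact subset of $(0,\infty)$.
\end{itemize}

The kernels $K_S$ and $K_T$ are even, bounded and measurable, vanish outside $[-1,1]^d$ and $[-1,1]$, respectively, and integrate to one. In addition $K_T$ has bounded variation. Both may take negative values. Model I is fitted by
\begin{equation}\label{eq:mhat}
\hat m(u,t)=\frac{\sum_{j=1}^n K_S\{(x_j-u)/h\}w_j(t)\,y_j}{\sum_{j=1}^nK_S\{(x_j-u)/h\}w_j(t)} .
\end{equation}
The local linear weights in (\ref{eq:mhat}) are
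\[
w_j(t)=K_T\Big(\frac{j/n-t}{b}\Big)\frac{s_2(t)-(t-j/n)s_1(t)}{s_2(t)s_0(t)-s_1(t)^2},\qquad
s_l(t)=\sum_{j=1}^n(t-j/n)^lK_T\Big(\frac{j/n-t}{b}\Big),
\]
and, as in ZW, they are taken to be well defined. Model II is fitted by $\hat\mu(u)$, which is (\ref{eq:mhat}) with $w_j\equiv1$. Model III is fitted by
\[
\hat\beta(t)=\Big\{\sum_{j=1}^nx_jx_j^\top K_T\Big(\frac{j/n-t}{b}\Big)\Big\}^{-1}\sum_{j=1}^nx_jy_jK_T\Big(\frac{j/n-t}{b}\Big),
\]
and model IV by the least squares estimator $\hat\theta$. Each model has its own nonrandom bandwidths, of the orders used by ZW:
\begin{equation}\label{eq:bw}
b_{\mI}\asymp h_{\mI}\asymp n^{-1/(d+5)},\qquad h_{\mII}\asymp n^{-1/(d+4)},\qquad b_{\mIII}\asymp n^{-1/5}.
\end{equation}
We drop the subscripts when the model is clear.

\section{Main results}\label{sec:main}
\subsection{Model selection}
Let $\In=\{i: i/n\in\T\}$ and $J=\{i\in\In: x_i\in\X\}$. For $\varrho=\mI,\mII,\mIII,\mIV$, let $\hat y_i(\varrho)$ be $\hat m(x_i,i/n)$, $\hat\mu(x_i)$, $x_i^\top\hat\beta(i/n)$ and $x_i^\top\hat\theta$, respectively. The criterion of ZW is
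\[
\gic(\varrho)=\log\{\rss(\varrho)/n\}+\tau_n\df(\varrho),\qquad \rss(\varrho)=\sum_{i\in J}\{y_i-\hat y_i(\varrho)\}^2 .
\]
With $\iqr_k$ the interquartile range of the $k$th coordinates of $x_1,\dots,x_n$, the complexities are
\[
\df(\mI)=\frac{\prod_{k=1}^d(2\iqr_k)}{b_{\mI}h_{\mI}^d},\quad
\df(\mII)=\frac{\prod_{k=1}^d(2\iqr_k)}{h_{\mII}^d},\quad
\df(\mIII)=\frac d{b_{\mIII}},\quad \df(\mIV)=d .
\]
Their nominal orders are
\[
D_{\mI}=n^{(d+1)/(d+5)},\qquad D_{\mII}=n^{d/(d+4)},\qquad D_{\mIII}=n^{1/5},\qquad D_{\mIV}=1 .
\]
A model is \emph{correct} if $m$ has the form it prescribes, and \emph{misspecified} otherwise. Since models II and III intersect in model IV, there is a smallest correct model. This is the true model $\varrho_0$.

ZW's theorem has two hypotheses on the linear fits, which we retain. In the second, $b=b_{\mIII}$, $\phi_n=(nb)^{-1/2}(\log n)^{1/2}+b^2$ and $\kappa_T=\int v^2K_T(v)\,dv$.
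\begin{itemize}
\item[(P1)] $\hat\theta-\theta_n=O_p(n^{-1/2})$ for some nonrandom $\theta_n$, with $\theta_n=\theta_0$ if model IV is correct.
\item[(P2)] $\sup_{t\in\T}|\hat\beta(t)-\beta_n(t)|=O_p(\phi_n)$ for some nonrandom functions $\beta_n$. If model III is correct, then $\beta_n=\beta_0$ and
\[
\sup_{t\in\T}\Big|M(t)\Big\{\hat\beta(t)-\beta_0(t)-\frac{\kappa_Tb^2\beta_0''(t)}2\Big\}-\frac1{nb}\sum_{j=1}^nx_je_jK_T\Big(\frac{j/n-t}b\Big)\Big|=O_p(\phi_n^2).
\]
\end{itemize}

Finally, the criterion sees residuals only on $\X\times\T$, so misspecification must show there. The three restricted fits estimate
\[
m_{\mII}(u,t)=\bar m(u)=\frac{\int_0^1m(u,s)f(u,s)\,ds}{\int_0^1f(u,s)\,ds},\qquad m_{\mIII}(u,t)=u^\top\beta_n(t),\qquad m_{\mIV}(u,t)=u^\top\theta_n .
\]
Call a nonrandom function $r$, possibly depending on $n$, \emph{visible} if
\begin{equation}\label{eq:vis}
\liminf_{n\to\infty}\ \frac1n\sum_{i\in\In}\int_\X\min\{1,r(u,i/n)^2\}\,du>0 .
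\end{equation}
\begin{itemize}
\item[(V)] The function $\sigma$ is visible, and so is $m-m_\varrho$ for every misspecified $\varrho$.
\end{itemize}
ZW use this nondegeneracy tacitly, and their statement is false without it; see Remark \ref{rem:needed}.

\begin{theorem}\label{thm:main}
Assume \textup{(C1)--(C5)}, \textup{(P1)}, \textup{(P2)}, \textup{(V)} and \textup{(\ref{eq:bw})}. If
\begin{equation}\label{eq:tau}
\tau_nn^{(d+1)/(d+5)}\to0\qquad\text{and}\qquad n\tau_n/\log n\to\infty,
\end{equation}
then $\pr\{\gic(\varrho_0)<\gic(\varrho_1)\}\to1$ for every model $\varrho_1\ne\varrho_0$.
\end{theorem}

The theorem is a quick consequence of the following dichotomy, in which $e=(e_i)_{i\in J}$ and $|\cdot|$ is the Euclidean norm.

\begin{proposition}\label{prop:rss}
Assume \textup{(C1)--(C5)}, \textup{(P1)}, \textup{(P2)} and \textup{(\ref{eq:bw})}.
\begin{itemize}
\item[\textup{(i)}] If $\varrho$ is correct, then $\rss(\varrho)=|e|^2+O_p(D_\varrho\log n)$.
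\item[\textup{(ii)}] If $\varrho$ is misspecified and \textup{(V)} holds, then $\pr\{\rss(\varrho)\ge(1+c)|e|^2\}\to1$ for some $c>0$.
\end{itemize}
\end{proposition}

\subsection{Comparison of hypotheses}
Conditions (C1)--(C5) follow from conditions (A1), (A4), (A3), (A5) and (A6) of ZW, in that order. ZW also require:
\begin{itemize}
\item $E|\eta_1|^p<\infty$ for some $p>(d+5)/2$;
\item a polynomial decay rate for the $L^q$ version of $\Psi$'s tail sums, with $q>(3d+5)/(d+2)$;
\item a bounded derivative of $f_1$, and kernels that are twice continuously differentiable on their supports;
\item $\tau_nn^{(d+3)/(d+4)}\to\infty$, which implies the second part of (\ref{eq:tau}).
\end{itemize}
None of these is needed here. The next two remarks concern (V).

\begin{remark}\label{rem:needed}
The last step of ZW's proof takes the logarithm of $|e|^2/n$ and lets misspecification dominate the penalty. This requires nonvanishing noise, and requires the integrals of $(m-m_\varrho)^2f$ over $\X\times\T$ in their Lemmas 6.5--6.7 to stay away from zero. Condition (V) expresses these requirements, with the time integral written as the sum it stands for. For uniformly bounded $r$, the weight $f$ and the truncation in (\ref{eq:vis}) affect only constants.

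Neither half of (V) can be dropped. If $\sigma\equiv0$ and $m(u,t)=u^\top\theta_0$, then $\rss(\mIII)=\rss(\mIV)=0$ and the strict inequality fails. For the other half, let $d=1$, $\X=[-1,1]$, $\T=[1/4,3/4]$ and $\sigma\equiv1$, and let the $x_i$ and $\eta_i$ be i.i.d.\ standard normal. Take $m=\mu$ smooth, even, compactly supported, zero on $\X$ and not identically zero. Then $\varrho_0=\mII$ and all the listed hypotheses of ZW hold, with $\theta_n=0$ and $\beta_n=0$ because $E(x_iy_i)=0$. But $\rss(\mIV)=|e|^2+O_p(1)$. By Proposition \ref{prop:rss}(i), model IV is then preferred to model II with probability tending to one.
\end{remark}

\begin{remark}
Let $\X$ be the closure of a nonempty open set and $\T$ a nondegenerate interval. Then (V) holds, whatever $\beta_n$ and $\theta_n$ are, provided that on $\X\times\T$ the function $\sigma$ is not identically zero and $m$ does not have the form prescribed by a misspecified model. For $\sigma$ and $m-\bar m$ this follows from continuity. For models III and IV, put $Q(\beta,t)=\int_\X\min[1,\{m(u,t)-u^\top\beta\}^2]\,du$. This is Lipschitz in $t$, uniformly in $\beta$. Hence the left side of (\ref{eq:vis}) is at least $\int_\T\inf_\beta Q(\beta,t)\,dt$ for model III, and at least $\inf_\theta\int_\T Q(\theta,t)\,dt$ for model IV. A finite-dimensional space of functions is closed under convergence in measure. So these lower bounds vanish only if $m$ has the corresponding form on $\X\times\T$.
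\end{remark}

\section{Conclusion}\label{sec:concl}
Selection consistency needs much less than a uniform asymptotic theory for the estimators. It is enough that a correct model reproduces the sum of squared errors up to its complexity times $\log n$, while a misspecified model exceeds that sum by a fixed proportion. Both facts follow from bounds at the observed predictors and conditional second moments. The argument uses the independence of $(\eta_i)$ and the predictors. We do not treat ZW's separate extensions to serially correlated errors and autoregressions, nor their central limit theorems and uniform rates.

\section{Technical proofs}\label{sec:proofs}
Conditions (C1)--(C5) are in force throughout. Positive constants $c$ and $C$ may change from line to line, and ``w.h.p.'' means with probability tending to one. Let $\X^+=\X+[-1,1]^d$, and take $n$ so large that the bandwidths are below one. Since $\sigma$ is bounded on $\X^+\times[0,1]$, the law of large numbers for $\eta_i^2$ gives
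\begin{equation}\label{eq:eup}
|e|^2\le Cn\quad\text{w.h.p.}
\end{equation}

Write $p_j(x)=f_1(x,j/n\mid\Hc_{j-1})$ for the conditional density of $x_j$, and put $\vartheta_j(x)=p_j(x)-f(x,j/n)$. Condition (C2) enters only through the following bound: for every $x$ and all constants $|a_j|\le1$,
\begin{equation}\label{eq:max}
\Big\|\max_{k\le n}\Big|\sum_{j=1}^ka_j\vartheta_j(x)\Big|\Big\|\le2\Psi n^{1/2}.
\end{equation}
To see this, let $\mathcal P_k=E(\cdot\mid\Hc_k)-E(\cdot\mid\Hc_{k-1})$. The remote past is trivial, so $\vartheta_j(x)=\sum_{l\ge0}\mathcal P_{j-1-l}\,p_j(x)$ in $L^2$. The $l$th term has norm at most $\psi_l$, because
\[
\mathcal P_0f_1(x,t\mid\Hc_l)=E\{f_1(x,t\mid\Hc_l)-f_1(x,t\mid\Hc_l')\mid\Hc_0\}.
\]
For fixed $l$ these terms are martingale differences in $j$. By Doob's inequality they contribute at most $2\psi_ln^{1/2}$ to (\ref{eq:max}). Now sum over $l$.

Lemma \ref{lem:design} is the main step. It shows that a kernel sum centered at an observed predictor is close to the mean computed as if the center were fixed.

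\begin{lemma}\label{lem:design}
Let $h\to0$ and $nh^d/\log n\to\infty$. Let $g_{ij}$, $i\in\In$, $1\le j\le n$, be nonrandom measurable functions on $\X\times\R^d$, possibly depending on $n$, such that
\begin{equation}\label{eq:adm}
|g_{in}(u,x)|+\sum_{j<n}|g_{i,j+1}(u,x)-g_{ij}(u,x)|\le C\,\one\{|x-u|_\infty\le h\}.
\end{equation}
Put $\bar g_i(u)=\sum_{j=1}^n\int g_{ij}(u,x)f(x,j/n)\,dx$. Then
\[
\max_{i\in J}\Big|\sum_{j=1}^ng_{ij}(x_i,x_j)-\bar g_i(x_i)\Big|=O_p\{(nh^d\log n)^{1/2}\}.
\]
\end{lemma}

\begin{proof}
We may take $C=1$, so that $|g_{ij}(u,x)|\le\one\{|x-u|_\infty\le h\}$. Let
\[
Z_{ij}(u)=g_{ij}(u,x_j)-\int g_{ij}(u,x)p_j(x)\,dx .
\]
The quantity inside the absolute value equals
\begin{equation}\label{eq:split}
\sum_{j=1}^nZ_{ij}(x_i)+\int\sum_{j=1}^ng_{ij}(x_i,x)\vartheta_j(x)\,dx .
\end{equation}
Put $\Theta(x)=\max_{k\le n}|\sum_{j\le k}\vartheta_j(x)|$. By summation by parts and the Cauchy--Schwarz inequality, the integral in (\ref{eq:split}) is bounded in absolute value by
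\[
\int_{|x-x_i|_\infty\le h}\Theta(x)\,dx\le(2h)^{d/2}\Big\{\int_{\X^+}\Theta(x)^2\,dx\Big\}^{1/2}.
\]
The right side does not involve $i$, and it is $O_p\{(nh^d)^{1/2}\}$ by (\ref{eq:max}).

Now consider the first sum in (\ref{eq:split}). Let $\lambda=\pm\{\log n/(nh^d)\}^{1/2}$, so that $|\lambda|\le1/2$ for large $n$. We have $|Z_{ij}(u)|\le2$. Given $\Hc_{j-1}$, the variable $Z_{ij}(u)$ has mean zero and, by (C3), variance at most $c_0(2h)^d$. Since $\exp(z)\le1+z+z^2$ for $|z|\le1$,
\begin{equation}\label{eq:mgf}
E[\exp\{\lambda Z_{ij}(u)\}\mid\Hc_{j-1}]\le\gamma:=\exp\{c_0(2h)^d\lambda^2\}.
\end{equation}
This holds for fixed $u\in\X$, and equally for $\Hc_{j-1}$-measurable $u\in\X$. In particular it holds for $u=x_i\in\X$ when $j>i$. Therefore, for $i\in\In$,
\begin{align*}
E\Big[\one\{x_i\in\X\}\exp\Big\{\lambda\sum_{j\ne i}Z_{ij}(x_i)\Big\}\Big]
&\le\gamma^{n-i}\,E\Big[\one\{x_i\in\X\}\exp\Big\{\lambda\sum_{j<i}Z_{ij}(x_i)\Big\}\Big]\\
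&\le\gamma^{n-i}\,c_0\int_\X E\exp\Big\{\lambda\sum_{j<i}Z_{ij}(u)\Big\}\,du\\
&\le c_0\vol(\X)\,\gamma^{n}.
\end{align*}
The first inequality applies (\ref{eq:mgf}) for $j=n,\dots,i+1$. The second integrates out $x_i$ given $\Hc_{i-1}$, using $p_i\le c_0$. The third applies (\ref{eq:mgf}) with $u$ fixed. As $\gamma^n=n^{2^dc_0}$, Markov's inequality with both signs of $\lambda$ yields
\[
\pr\Big\{x_i\in\X,\ \Big|\sum_{j\ne i}Z_{ij}(x_i)\Big|>L(nh^d\log n)^{1/2}\Big\}\le2c_0\vol(\X)\,n^{2^dc_0-L}.
\]
Take $L=2^dc_0+2$ and sum over $i$. The omitted term satisfies $|Z_{ii}(x_i)|\le2$.
\end{proof}

Lemma \ref{lem:avg} collects the elementary lower bounds that we need.

\begin{lemma}\label{lem:avg}
\textup{(i)} If $r$ is visible, then $\sum_{i\in J}\min\{1,r(x_i,i/n)^2\}\ge cn$ w.h.p.
\textup{(ii)} If $\sigma$ is visible, then $|e|^2\ge cn$ w.h.p.
\textup{(iii)} Both $\iqr_k$ and $1/\iqr_k$ are $O_p(1)$.
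\end{lemma}

\begin{proof}
(i) Let $a_j(x)=\one\{j\in\In,\,x\in\X\}\min\{1,r(x,j/n)^2\}$. By (C4) and (\ref{eq:vis}), the sum $\sum_ja_j(x_j)$ has mean at least $cn$ for large $n$. Its deviation from the mean is
\[
\sum_j\Big\{a_j(x_j)-\int a_j(x)p_j(x)\,dx\Big\}+\int_\X\sum_ja_j(x)\vartheta_j(x)\,dx .
\]
The first term is a martingale with bounded increments, and (\ref{eq:max}) applies to the second. Both are $O_p(n^{1/2})$.

(ii) We have $|e|^2\ge\sum_{i\in J}\min\{1,\sigma(x_i,i/n)^2\}\min(1,\eta_i^2)$. Given the predictors, this sum has variance at most $n$. By (i), its conditional mean is at least $cn$ w.h.p.

(iii) By (C5), $E|x_i|^2\le C$. For large $n$, each quartile has at least $n/5$ observations on either side. Its square is therefore at most $5n^{-1}\sum_i|x_i|^2=O_p(1)$. If $\iqr_k\le\varepsilon$ and $n$ is large, then at least $n^2/20$ pairs $i<j$ have $k$th coordinates within $\varepsilon$ of each other. For one pair and any $R>0$, this event has probability at most $CR^{-2}+2c_0\varepsilon(2R)^{d-1}$: either $|x_j|>R$, or $x_j$ falls in a set of volume $2\varepsilon(2R)^{d-1}$ determined by $x_i$. Markov's inequality gives $\pr(\iqr_k\le\varepsilon)\le C(R^{-2}+\varepsilon R^{d-1})$. Choose $R$ large and then $\varepsilon$ small.
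\end{proof}

Lemma \ref{lem:noise} deals with the errors. In its proof we use the conditional Markov inequality: if $E(|Y|\mid\mathcal G)\le U$ with $U$ being $\mathcal G$-measurable, then $|Y|\le U\cdot O_p(1)$.

\begin{lemma}\label{lem:noise}
Let $\Delta_i=v_i+\sum_{j=1}^nA_{ij}e_j+r_i$, $i\in J$, where the $v_i$ and $A_{ij}$ depend only on the predictors. Suppose that, for some nonrandom $\nu=\nu_n\ge1$,
\[
|\Delta|^2+n^{1/2}|r|+\sum_{i\in J}|A_{ii}|+\sum_{i,j\in J}A_{ij}^2=O_p(\nu).
\]
Then $|e-\Delta|^2=|e|^2+O_p(\nu)$.
\end{lemma}

\begin{proof}
It suffices to show that $e^\top\Delta=O_p(\nu)$. Write $\Delta=z+Be+r$, where $B=(A_{ij})_{i,j\in J}$ and $z_i=v_i+\sum_{j\notin J}A_{ij}e_j$. Let $E_*$ denote expectation given the predictors and the $\eta_j$, $j\notin J$. Under this conditioning $J$, $z$ and $B$ are fixed, and the coordinates of $e$ are independent and centered, with variances at most $C$. Hence
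\begin{gather*}
E_*(e^\top z)^2\le C|z|^2,\qquad E_*\Big|\sum_{i\in J}B_{ii}e_i^2\Big|\le C\sum_{i\in J}|B_{ii}|,\\
E_*|Be|^2+E_*\Big(\sum_{i\ne j}B_{ij}e_ie_j\Big)^2\le C\sum_{i,j\in J}B_{ij}^2 .
\end{gather*}
It follows that $e^\top Be=O_p(\nu)$ and $|z|\le|\Delta|+|Be|+|r|=O_p(\nu)$, so $e^\top z=O_p(\nu)$ as well. Finally, $|e^\top r|\le|e||r|=O_p(\nu)$ by (\ref{eq:eup}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rss}]
Put $\Delta_i=\hat y_i(\varrho)-m(x_i,i/n)$ for $i\in J$, so that $\rss(\varrho)=|e-\Delta|^2$. We first prove (i), model by model.

\medskip
\emph{Models I and II.} Define
\[
\begin{array}{lll}
\text{model I:}& W_{ij}(u,x)=K_S\{(x-u)/h\}\,K_T\{(j-i)/(nb)\},& N=nbh^d;\\[3pt]
\text{model II:}& W_{ij}(u,x)=K_S\{(x-u)/h\},& N=nh^d .
\end{array}
\]
For large $n$ and $i\in\In$, the window $|j-i|\le nb$ lies inside $\{1,\dots,n\}$. Thus $s_1(i/n)=0$ by symmetry, and $w_j(i/n)$ is proportional to $K_T\{(j-i)/(nb)\}$. In both models, therefore,
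\begin{gather*}
\Delta_i=v_i+\sum_{j=1}^nA_{ij}e_j,\qquad A_{ij}=\frac{W_{ij}(x_i,x_j)}{\sum_{l=1}^nW_{il}(x_i,x_l)},\\
v_i=\sum_{j=1}^nA_{ij}\{m(x_j,j/n)-m(x_i,i/n)\}.
\end{gather*}
By (\ref{eq:bw}), $n/N\asymp nh^4\asymp D_\varrho$. Moreover, $(nh^d\log n)^{1/2}/N$ is of order $h^{3/2}(\log n)^{1/2}$ for model I and $h^2(\log n)^{1/2}$ for model II. So for any array satisfying (\ref{eq:adm}), Lemma \ref{lem:design} gives
\begin{equation}\label{eq:replace}
N^{-1}\sum_{j=1}^ng_{ij}(x_i,x_j)=N^{-1}\bar g_i(x_i)+o_p(h)\qquad\text{uniformly in }i\in J .
\end{equation}
We apply this to the four arrays below. The right column holds uniformly in $i\in\In$ and $u\in\X$, and $F_i(u)$ stands for $f(u,i/n)$ in model I and for $\int_0^1f(u,t)\,dt$ in model II.
\[
\begin{array}{lll}
&g_{ij}(u,x)&N^{-1}\bar g_i(u)\\[2pt]\hline\\[-9pt]
\text{(a)}&W_{ij}(u,x)&F_i(u)+o(1)\\[3pt]
\text{(b)}&W_{ij}(u,x)^2&O(1)\\[3pt]
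\text{(c)}&W_{ij}(u,x)\{m(x,j/n)-m(u,i/n)\}/h,\quad\varrho\text{ correct}\quad&O(h)\\[3pt]
\text{(d)}&W_{ij}(u,x)\,m(x,j/n),\quad\varrho=\mII&\bar m(u)F_i(u)+o(1)
\end{array}
\]

Condition (\ref{eq:adm}) holds for (a), (b) and (d) because $K_T$ has bounded variation and $m$ is smooth. In (c), the factor multiplying $W_{ij}$ is bounded for $|x-u|_\infty\le h$ and does not depend on $j$ when model II is correct. For model I, it is bounded for $|x-u|_\infty\le h$ and $|j-i|\le nb+1$, and its increments in $j$ are $O\{1/(nh)\}$. As $b\asymp h$, (\ref{eq:adm}) holds for (c) too.

The values of $\bar g_i$ in (a), (b) and (d) follow by substituting $x=u+hs$ and taking Riemann sums in $j$. For (c), Taylor's formula gives, wherever $W_{ij}(u,x)\ne0$,
\[
\{m(x,j/n)-m(u,i/n)\}f(x,j/n)=f(u,j/n)\,\nabla\mu(u)^\top(x-u)+O(h^2)
\]
in model II, and in model I the same expression equals
\[
f(u,i/n)\{\nabla_um(u,i/n)^\top(x-u)+\partial_tm(u,i/n)(j-i)/n\}+O(h^2).
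\]
The linear terms contribute nothing to $\bar g_i(u)$, since the kernels are even. This proves the entry in (c).

By (\ref{eq:replace}), (a) and (C4), w.h.p.\ the denominators of the $A_{ij}$ exceed $cN$ for all $i\in J$. By (b),
\begin{equation}\label{eq:frob}
\sum_{i\in J}\Big(|A_{ii}|+\sum_{j=1}^nA_{ij}^2\Big)=O_p(n/N)=O_p(D_\varrho).
\end{equation}
Since $A_{ij}=0$ unless $x_j\in\X^+$, conditioning on the predictors gives
\begin{equation}\label{eq:var}
\sum_{i\in J}\Big(\sum_{j=1}^nA_{ij}e_j\Big)^2=O_p(D_\varrho).
\end{equation}
If $\varrho$ is correct, then (c) gives $\max_{i\in J}|v_i|=O_p(h^2)$. Hence $|\Delta|^2=O_p(nh^4+D_\varrho)=O_p(D_\varrho)$. In view of (\ref{eq:frob}), assertion (i) follows from Lemma \ref{lem:noise} with $r=0$ and $\nu=D_\varrho$.

\medskip
\emph{Model III.} If this model is correct, then by (P2) and (C5), $\Delta$ has the form required in Lemma \ref{lem:noise}, with
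\[
v_i=\frac{\kappa_Tb^2}2x_i^\top\beta_0''(i/n),\qquad A_{ij}=\frac{x_i^\top M(i/n)^{-1}x_j}{nb}K_T\Big(\frac{j-i}{nb}\Big),\qquad\max_{i\in J}|r_i|=O_p(\phi_n^2).
\]
Also $|\Delta|^2=O_p(n\phi_n^2)$ by (P2). For $i,j\in J$ we have $|A_{ij}|\le C(nb)^{-1}\one\{|j-i|\le nb\}$, so the two sums in the lemma are $O(1/b)$. The lemma thus applies with $\nu\asymp n\phi_n^2\asymp D_{\mIII}\log n$.

\medskip
\emph{Model IV.} If this model is correct, then $\Delta_i=x_i^\top(\hat\theta-\theta_0)$. By (P1), $|\Delta|^2=O_p(1)$ and $e^\top\Delta=(\hat\theta-\theta_0)^\top\sum_{i\in J}x_ie_i=O_p(1)$. This completes the proof of (i).

\medskip
For (ii), let $\varrho$ be misspecified; in particular $\varrho\ne\mI$. For $i\in J$ put
\[
\rho_i=(m-m_\varrho)(x_i,i/n),\qquad\delta_i=\hat y_i(\varrho)-m_\varrho(x_i,i/n),
\]
so that $\rss(\varrho)=|e+\rho-\delta|^2$. We have $|\delta|^2=o_p(n)$. For model II this follows from (\ref{eq:replace}) with (a) and (d), together with (\ref{eq:var}). For models III and IV it follows from (P2) and (P1). By Lemma \ref{lem:avg}, w.h.p.\ $|\rho|^2\ge cn$ and $|e|^2\ge cn$. As $\rho$ depends only on the predictors, $|e^\top\rho|\le|\rho|\cdot O_p(1)$. Hence, by (\ref{eq:eup}),
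\[
|e+\rho|^2\ge|e|^2+|\rho|^2/2\ge(1+c)|e|^2\quad\text{w.h.p.}
\]
Since $\rss(\varrho)^{1/2}\ge|e+\rho|-|\delta|$ and $|\delta|/|e|=o_p(1)$, assertion (ii) holds with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma(\varrho)=\gic(\varrho)-\log(|e|^2/n)$. By Lemma \ref{lem:avg}, $|e|^2\ge cn$ w.h.p., and both $\df(\varrho)/D_\varrho$ and its reciprocal are $O_p(1)$. For a correct model, Proposition \ref{prop:rss}(i) and (\ref{eq:tau}) therefore give
\begin{equation}\label{eq:final}
\Gamma(\varrho)=\tau_n\df(\varrho)+O_p(n^{-1}D_\varrho\log n)=\tau_n\df(\varrho)\{1+o_p(1)\}=o_p(1).
\end{equation}
If $\varrho_1$ is misspecified, then $\Gamma(\varrho_1)\ge\log(1+c)$ w.h.p.\ by Proposition \ref{prop:rss}(ii), whereas $\Gamma(\varrho_0)=o_p(1)$. If $\varrho_1$ is correct, it strictly contains $\varrho_0$. Since
\[
D_{\mIV}=o\{\min(D_{\mII},D_{\mIII})\}\qquad\text{and}\qquad\max(D_{\mII},D_{\mIII})=o(D_{\mI}),
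\]
we have $\df(\varrho_0)/\df(\varrho_1)=o_p(1)$, and (\ref{eq:final}) applies to both models. In either case $\Gamma(\varrho_0)<\Gamma(\varrho_1)$ w.h.p.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Cai, Z. (2007). Trending time-varying coefficient time series models with serially correlated errors. \emph{J. Econometrics} \textbf{136} 163--188.
\item Ding, X. and Zhou, Z. (2025). Simultaneous sieve estimation and inference for time-varying nonlinear time series regression. arXiv:2506.23069.
\item Fan, J. and Yao, Q. (2003). \emph{Nonlinear Time Series: Nonparametric and Parametric Methods}. Springer, New York.
\item Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} \textbf{3} 100--118.
\item Li, K.-C. (1986). Asymptotic optimality of $C_L$ and generalized cross-validation in ridge regression with application to spline smoothing. \emph{Ann. Statist.} \textbf{14} 1101--1112.
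\item Liu, W., Xiao, H. and Wu, W. B. (2013). Probability and moment inequalities under dependence. \emph{Statist. Sinica} \textbf{23} 1257--1272.
\item Robinson, P. M. (1983). Nonparametric estimators for time series. \emph{J. Time Series Anal.} \textbf{4} 185--207.
\item Shao, J. (1997). An asymptotic theory for linear model selection. \emph{Statist. Sinica} \textbf{7} 221--264.
\item Vogt, M. (2012). Nonparametric regression for locally stationary time series. \emph{Ann. Statist.} \textbf{40} 2601--2633.
\item Vogt, M. (2015). Testing for structural change in time-varying nonparametric regression models. \emph{Econometric Theory} \textbf{31} 811--859.
\item Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} 14150--14154.
\item Wu, W. B. (2007). Strong invariance principles for dependent random variables. \emph{Ann. Probab.} \textbf{35} 2294--2320.
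\item Wu, W. B., Huang, Y. and Huang, Y. (2010). Kernel estimation for time series: An asymptotic theory. \emph{Stochastic Process. Appl.} \textbf{120} 2412--2431.
\item Wu, W. B. and Mielniczuk, J. (2002). Kernel density estimation for linear processes. \emph{Ann. Statist.} \textbf{30} 1441--1459.
\item Zhang, T. and Wu, W. B. (2012). Inference of time-varying regression models. \emph{Ann. Statist.} \textbf{40} 1376--1402.
\item Zhang, T. and Wu, W. B. (2015). Time-varying nonlinear regression models: Nonparametric estimation and model selection. \emph{Ann. Statist.} \textbf{43} 741--768.
\item Zhou, Z. and Wu, W. B. (2010). Simultaneous inference of linear models with time varying coefficients. \emph{J. R. Stat. Soc. Ser. B} \textbf{72} 513--531.
\end{list}

\end{document}
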